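\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cqfd}{\hfill$\Box$}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\title{Which conductivity realizes a given electric field?\\
\large A short proof of the Briane--Milton--Treibergs theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Briane, Milton and Treibergs on the isotropic realizability of electric fields. It states that a regular periodic gradient $\nabla u$ without zeros solves $\dv(\sigma\nabla u)=0$ in $\RR^d$ for some scalar conductivity $\sigma>0$, and that an integral criterion decides whether $\sigma$ can be taken periodic. We derive both assertions from one formula, which defines $\sigma$ as the supremum over time of a weighted Jacobian of the gradient flow. The weight is $e^{-K|u|}$ in the whole space, and $1$ in the torus. The proof needs no implicit function theorem, no averaging and no weak compactness. Moreover, it applies to potentials of class $C^2$ rather than $C^3$, and it makes the criterion necessary and sufficient within a single class of conductivities.
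\end{abstract}

\noindent
{\bf Keywords:} Isotropic conductivity, Electric field, Gradient flow, Invariant density
\par\medskip\noindent
{\bf Mathematics Subject Classification:} 35B27, 78A30, 37C10

\section{Introduction}
In an isotropic conductor of conductivity $\sigma>0$, a steady potential $u$ obeys
\begin{equation}\label{cond}
\dv(\sigma\nabla u)=0\quad\mbox{in }\RR^d.
\end{equation}
Usually $\sigma$ is given and $u$ is sought. The realizability problem reverses these roles: given the field $\nabla u$, is there a material which produces it? In bounded domains the problem was treated by the method of characteristics in \cite{BoVa,Ric}. Motivated by the theory of composites, Briane, Milton and Treibergs \cite{BMT} studied it for periodic fields. Their main result concerns potentials $u\in C^3(\RR^d)$ whose gradient is periodic and has no zero, and it has two parts. First, \eqref{cond} always has a positive solution $\sigma$. Second, the boundedness of a certain integral of $\Delta u$ along the trajectories of $\nabla u$ yields a periodic solution bounded from above and below, and this boundedness is necessary for a positive periodic solution of class $C^1$. These are Theorems~2.15 and~2.17 of the journal version of \cite{BMT}, numbered 2.14 and 2.16 in the preprint.

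The proof in \cite{BMT} starts from the time $\tau(x)$ at which the trajectory through $x$ meets $\{u=0\}$. The implicit function theorem shows that $\tau$ is regular, and a conductivity is built from $\tau$ and differentiated along the flow. The periodic case requires a second construction. The translates of this conductivity are averaged over large cubes, a weak-$*$ limit is extracted, and its periodicity is obtained by counting boundary terms. The later extensions by Briane to critical points \cite{Bri1}, to Sobolev fields \cite{Bri2} and to more general vector fields \cite{Bri3} also rely on the time $\tau$.

We replace the two constructions by a single one. Let $X(t,x)$ be the flow of $\nabla u$, let $J(t,x)$ be its Jacobian, and for a positive weight $\rho$ set
\begin{equation}\label{sup}
\sigma(x):=\sup_{t\in\RR}\ \rho\big(X(t,x)\big)\,J(t,x).
\end{equation}
A supremum over all times is unchanged by a shift of time, and this invariance is equation \eqref{cond} in integrated form. Hence the only task is to choose $\rho$ so that the supremum is locally bounded.

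In Section~\ref{s.space} we justify this principle (see Proposition~\ref{pro.sup}), and we obtain the realizability in $\RR^d$ from the weight $\rho=e^{-K|u|}$ and one inequality (see Theorem~\ref{thm.space}). Section~\ref{s.torus} deals with the torus, where the weight $\rho=1$ gives a conductivity which is periodic from the outset (see Theorem~\ref{thm.torus}). There the time $\tau$ appears only because the criterion of \cite{BMT} is stated in terms of it, and its regularity plays no role. The anisotropic and matrix-valued problems of \cite{BMT} are not considered.

Several ingredients are borrowed. The use of the gradient flow comes from \cite{BMT}. Lemma~\ref{lem.Lio} is Liouville's classical description of invariant densities (see, {\em e.g.}, \cite{CFS}, Chapter~2), which appears in the present context in \cite{Bri2}, Theorem~2.1; we include its proof. Solving a cohomological equation by a supremum of bounded orbit sums is a standard device connected with the Gottschalk--Hedlund theorem, and the resulting criterion of bounded Jacobians for an invariant density is known (see \cite{KaHa}, Sections~2.9 and~5.1, and \cite{Lyu}). This is the case $\rho=1$ of \eqref{sup}. The bound on $\ln J$ for all times was also linked to realizability in \cite{Bri1}. Our contribution is the weight $e^{-K|u|}$, which makes the same device work when the Jacobians are unbounded. The resulting formula is modelled on McShane's formula for Lipschitz extensions \cite{McS}; we have not found it in the literature on realizability.

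\subsubsection*{Notations}
\begin{itemize}
\item $Y$ is a closed parallelepiped of $\RR^d$, $d\geq2$. A {\em period} is a vector of the lattice generated by its edges.
\item The subscript $\sharp$, as in $L^\infty_\sharp(Y)$ or $C^1_\sharp(Y)$, indicates $Y$-periodic functions on $\RR^d$.
\item $C^1_c(\RR^d)$ is the space of compactly supported $C^1$ functions, and $\D'(\RR^d)$ is the space of distributions.
\item $I_d$ is the identity matrix, and $\nabla^2u$ is the Hessian matrix of $u$.
\end{itemize}

\section{The whole space case}\label{s.space}
\begin{Def}
Following \cite{BMT}, we call $\nabla u$ {\em isotropically realizable in $\RR^d$} when \eqref{cond} holds in $\D'(\RR^d)$ for some positive function $\sigma\in L^\infty_{\rm loc}(\RR^d)$.
\end{Def}

\subsection{A general formula for the conductivity}
Throughout the paper $u$ belongs to $C^2(\RR^d)$ and has a bounded gradient. We use one standard result on differential equations (see, {\em e.g.}, \cite{Har}, Chapters~II and~V): as $\nabla u$ is bounded and of class $C^1$, the problem
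\[
\partial_tX(t,x)=\nabla u\big(X(t,x)\big),\qquad X(0,x)=x,
\]
has a unique solution defined for all $t\in\RR$, and $X$ is of class $C^1$ in $\RR\times\RR^d$. Set $J:=\det D_xX$. Uniqueness and the chain rule give
\begin{equation}\label{group}
X\big(t,X(s,x)\big)=X(t+s,x),\qquad J\big(t,X(s,x)\big)\,J(s,x)=J(t+s,x).
\end{equation}
In particular, each $X(t,\cdot)$ is a $C^1$-diffeomorphism of $\RR^d$. Since $D_xX(t,\cdot)=I_d+t\,\nabla^2u+o(t)$ at each point, differentiating the second identity at $t=0$ yields $\partial_sJ=\Delta u(X)\,J$, that is
\begin{equation}\label{J}
J(t,x)=\exp\left(\int_0^t\Delta u\big(X(s,x)\big)\,ds\right).
\end{equation}

\begin{Pro}\label{pro.sup}
Let $\rho$ be a positive continuous function in $\RR^d$. If the function $\sigma$ defined by \eqref{sup} is locally bounded, then $\sigma\geq\rho$ and $\dv(\sigma\nabla u)=0$ in $\D'(\RR^d)$.
\end{Pro}
\begin{proof}
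As a supremum of continuous functions, $\sigma$ is Borel measurable, and the choice $t=0$ gives $\sigma\geq\rho$. By \eqref{group} we have for all $s$ and $x$,
\[
\sigma\big(X(s,x)\big)\,J(s,x)=\sup_{t\in\RR}\ \rho\big(X(t+s,x)\big)\,J(t+s,x)=\sigma(x).
\]
Lemma~\ref{lem.Lio} below concludes the proof.
\end{proof}

\begin{Lem}[Liouville]\label{lem.Lio}
A function $\sigma\in L^\infty_{\rm loc}(\RR^d)$ solves \eqref{cond} in $\D'(\RR^d)$ if and only if, for every $s\in\RR$,
\begin{equation}\label{inv}
\sigma\big(X(s,x)\big)\,J(s,x)=\sigma(x)\quad\mbox{for a.e. }x\in\RR^d.
\end{equation}
\end{Lem}
\begin{proof}
For $\varphi\in C^1_c(\RR^d)$, set $\varphi_s:=\varphi\big(X(-s,\cdot)\big)$. This function is $C^1$ in $(s,x)$, and its support stays in a compact set when $s$ is bounded. Differentiating $\varphi_s\big(X(s,x)\big)=\varphi(x)$ gives $\partial_s\varphi_s=-\nabla u\cdot\nabla\varphi_s$. Hence, by the change of variables $y=X(s,x)$,
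\[
{d\over ds}\int_{\RR^d}\sigma\big(X(s,x)\big)\,J(s,x)\,\varphi(x)\,dx
={d\over ds}\int_{\RR^d}\sigma\,\varphi_s\,dy
=-\int_{\RR^d}\sigma\nabla u\cdot\nabla\varphi_s\,dy.
\]
If \eqref{inv} holds, the left-hand side vanishes, and $s=0$ gives \eqref{cond}. If \eqref{cond} holds, it extends to test functions in $C^1_c(\RR^d)$ by mollification, so the right-hand side vanishes. The first integral then keeps its value at $s=0$ for every $\varphi$, which is \eqref{inv}.
\end{proof}

\subsection{Realizability in the whole space}
The first part of the theorem of \cite{BMT} is contained in the following result:
\begin{Thm}\label{thm.space}
Let $u\in C^2(\RR^d)$ have a bounded gradient, and assume that for some constant $K\geq0$,
\begin{equation}\label{K}
|\Delta u|\leq K\,|\nabla u|^2\quad\mbox{in }\RR^d.
\end{equation}
Then $\nabla u$ is isotropically realizable in $\RR^d$, with the conductivity
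\begin{equation}\label{siK}
\sigma(x):=\sup_{t\in\RR}\ e^{-K|u(X(t,x))|}\,J(t,x),\quad\mbox{and}\quad e^{-K|u|}\leq\sigma\leq e^{K|u|}.
\end{equation}
In particular, this holds whenever $u\in C^2(\RR^d)$ has a $Y$-periodic gradient without zeros.
\end{Thm}
\begin{Rem}
Condition \eqref{K} says that along a trajectory, $\ln J$ varies at most $K$ times as fast as the potential. The weight is chosen to cancel exactly this growth.
\end{Rem}
\noindent
{\bf Proof of Theorem~\ref{thm.space}.}
Since $\partial_s\big[u(X(s,x))\big]=|\nabla u(X(s,x))|^2$, formula \eqref{J} and condition \eqref{K} give for all $t$ and $x$,
\[
\ln J(t,x)\leq K\,\big|u\big(X(t,x)\big)-u(x)\big|\leq K\,\big|u\big(X(t,x)\big)\big|+K\,|u(x)|.
\]
Therefore $\sigma\leq e^{K|u|}$, and Proposition~\ref{pro.sup} applies with $\rho=e^{-K|u|}$. Finally, a periodic gradient without zeros is bounded and satisfies \eqref{K} with $K:=\max_Y\big(|\Delta u|/|\nabla u|^2\big)$. \cqfd

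\section{The torus case}\label{s.torus}
\begin{Def}
We call a $Y$-periodic field $\nabla u$ {\em isotropically realizable in the torus} when \eqref{cond} holds in $\D'(\RR^d)$ for some positive $\sigma$ with $\sigma,\sigma^{-1}\in L^\infty_\sharp(Y)$.
\end{Def}

\subsection{Characterization of the realizable fields}
Let $\nabla u$ be $Y$-periodic and without zeros. The derivative of $t\mapsto u\big(X(t,x)\big)$ is at least $\min_Y|\nabla u|^2>0$, so this function vanishes at exactly one time $\tau(x)$. A positive function of $C^1_\sharp(Y)$ is bounded together with its inverse. Hence the second part of the theorem of \cite{BMT} is contained in the following equivalence:
\begin{Thm}\label{thm.torus}
Let $u\in C^2(\RR^d)$ have a $Y$-periodic gradient without zeros. Then $\nabla u$ is isotropically realizable in the torus if and only if there is a constant $C$ such that
\begin{equation}\label{crit}
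\left|\,\int_0^{\tau(x)}\Delta u\big(X(s,x)\big)\,ds\,\right|\leq C\quad\mbox{for all }x\in\RR^d.
\end{equation}
In this case a suitable conductivity is
\begin{equation}\label{siY}
\sigma(x):=\sup_{t\in\RR}J(t,x),\quad\mbox{and}\quad 1\leq\sigma\leq e^{2C}.
\end{equation}
\end{Thm}
\begin{Exa}
Let $u(x):=f(x_1)$, where $f\in C^2(\RR)$ and $f'$ is positive and periodic. Then $J(t,x)=f'\big(X_1(t,x)\big)/f'(x_1)$, and \eqref{siY} gives the laminate $\sigma(x)=(\max f')/f'(x_1)$. In contrast, for the potential $u(x):=x_1-\cos(2\pi x_2)$ of \cite{BMT}, the integral in \eqref{crit} equals $4\pi^2(1-x_1)$ on the line $\{x_2=0\}$. This field is thus realizable in $\RR^2$ but not in the torus.
\end{Exa}
\noindent
{\bf Proof of Theorem~\ref{thm.torus}.}
By \eqref{J}, condition \eqref{crit} reads $\big|\ln J(\tau(x),x)\big|\leq C$.
\par\smallskip\noindent
{\it Sufficient condition:}
Let $y:=X(t,x)$. By \eqref{group} we have $\tau(y)=\tau(x)-t$, and then
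\[
J(t,x)={J(\tau(x),x)\over J(\tau(y),y)}\leq e^{2C}.
\]
So Proposition~\ref{pro.sup} applies with $\rho=1$. Moreover, for any period $k$ uniqueness gives $X(t,x+k)=X(t,x)+k$. Hence each $J(t,\cdot)$ is $Y$-periodic, and so is $\sigma$.
\par\smallskip\noindent
{\it Necessary condition:}
Let $\sigma$ solve \eqref{cond} with $0<a\leq\sigma\leq b$ a.e., and fix $t\in\RR$. Since diffeomorphisms preserve null sets, \eqref{inv} yields
\begin{equation}\label{ab}
a/b\leq J(t,x)\leq b/a
\end{equation}
for a.e.\ $x$, hence for every $x$ by continuity. As $t$ is arbitrary, we may take $t=\tau(x)$, which gives \eqref{crit} with $C=\ln(b/a)$. \cqfd

\begin{Rem}
The conductivity \eqref{siY} takes its values in $[1,\sup J]$. By \eqref{ab}, no other conductivity realizing $\nabla u$ has a smaller contrast $b/a$.
\end{Rem}

\subsection{Regularity of the conductivity}
The two theorems are now proved. The construction of \cite{BMT} also provides a conductivity of class $C^1$ in $\RR^d$ when $u\in C^3(\RR^d)$, although this is not part of the statement there. The next result shows that \eqref{siK} has the same property, because it defines the same function.
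\begin{Pro}
Let $u\in C^n(\RR^d)$, $n\geq2$, have a $Y$-periodic gradient without zeros, and let $K$ satisfy \eqref{K}. Then the supremum in \eqref{siK} is attained at $t=\tau(x)$. Consequently $\sigma(x)=J(\tau(x),x)$, which is the conductivity of \cite{BMT}, and $\sigma\in C^{n-2}(\RR^d)$.
\end{Pro}
\begin{proof}
The derivative of $t\mapsto\ln J(t,x)-K\,|u(X(t,x))|$ is $\big(\Delta u+K|\nabla u|^2\big)(X)\geq0$ for $t<\tau(x)$, and $\big(\Delta u-K|\nabla u|^2\big)(X)\leq0$ for $t>\tau(x)$. This proves the first assertion. The flow of the $C^{n-1}$ field $\nabla u$ is of class $C^{n-1}$, and so is $\tau$ by the implicit function theorem. The regularity of $\sigma$ then follows from \eqref{J}.
\end{proof}

\end{document}
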